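\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wh}{\widehat}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{The Weight Hierarchy of BCH Codes and Their Duals over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Hamming weights (GHWs) $d_1,\ldots,d_{tm}$ of the dual of the $q$-ary primitive BCH code of length $q^m-1$ and designed distance $t+1$. The Weil bound gives the size of $q^m-d_r$ only for $r\le m/2$. Suppose that $m$ is prime, the characteristic exceeds $t+1$, and $q$ exceeds a constant depending only on $t$. We prove that $d_r=q^m-q^u$ for $r=t(m-1)-\binom{t+1}{2}(u-1)$ and every $1\le u\le m/(2t+3)$. We also describe the subcodes attaining these values, and determine $q^m-d_r$ up to a bounded factor at all the indices in between. For arbitrary $m$ we obtain the exponent of $q^m-d_r$ for every $r$, with a relative error that tends to zero as $q$ grows. By Wei's duality the results carry over to the BCH codes. The main step is a stability theorem: if the power vectors $(x,x^2,\ldots,x^t)$ of the points of a variety span a space of nearly the least possible dimension, then the variety is nearly linear.
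\end{abstract}

\section{Introduction}\label{sec1}

Let $\cC$ be an $[n,k]$ linear code over $\Fq$. The \emph{support} of a subcode consists of the coordinates at which some word of the subcode is nonzero. The $r$-th \emph{generalized Hamming weight} (GHW) $d_r(\cC)$ is the least size of the support of an $r$-dimensional subcode, and the list $d_1(\cC),\ldots,d_k(\cC)$ is the \emph{weight hierarchy}. These parameters go back to Helleseth, Kl{\o}ve and Mykkeltveit \cite{HKM}. Wei \cite{Wei} showed that they measure the information leaked on a wire-tap channel of type II, and that the hierarchy of a code determines that of its dual.

The hierarchy is known for Reed--Muller codes \cite{HP,Wei} and for some cyclic codes governed by simple Gauss periods \cite{YLFL}. Xiong, Li and Ge \cite{XLG} obtained it for a family with arbitrarily many nonzeroes, and Li \cite{Li} continued that work. In \cite{XLG} the nonzeroes differ by roots of unity of small order, so the problem splits into questions about a single cyclotomic class.

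No such splitting is available for the duals of BCH codes, which are the classical cyclic codes with many nonzeroes. Their GHWs have been studied since the early 1990s \cite{DSV,FTW,VV1,VV2,MPP,SV}, chiefly through fibre products of Artin--Schreier curves and the Hasse--Weil bound. For the code of length $q^m-1$ with $t$ nonzeroes, the error term in that bound overtakes the main term at $r=m/2$, while the hierarchy has $tm$ members. In this paper we determine a positive proportion of these members exactly, for a fixed large alphabet and every large prime $m$. We also estimate all of them for every $m$.

The problem amounts to counting the points of the curve $(x,x^2,\ldots,x^t)$ over $\F_{q^m}$ in an $\Fq$-subspace. The closest earlier work is that of Lewko \cite{Lew}. He bounds high moments of the Vinogradov system for arbitrary subsets of $\F_{p^m}$ of size at least $p^{\alpha m}$, where $m$ is a large prime and $p^{\alpha-1/(t+1)}>24t+12$. His threshold corresponds to the index $r=tm/2$ in our coarse estimate, Theorem \ref{main2}, where the same constant $24t+12$ appears. We claim no priority for the prime degree case of that estimate. It loses a factor exponential in $m$, and our main result, Theorem \ref{main1}, removes the loss.

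Several ideas are borrowed. The count of osculating spaces in Section \ref{sec4} is the one behind the Bol--Chern bound for the rank of a web, and Proposition \ref{stab} is in the spirit of the algebraization theorems for webs of maximal rank \cite{CG,Tre}. Those theorems treat the case of equality, whereas we need an error linear in the defect. Lemma \ref{pencil} follows an argument of Lov\'asz on generic hyperplane sections \cite{Lov,LY}. The use of Betti number bounds for a fixed large $q$ is familiar from the work of Sawin \cite{Saw}.

Section \ref{sec2} states the results, and Section \ref{sec3} collects tools on products of subspaces and on point counting. In Section \ref{sec4} we express the GHWs by point counts and attach a tangent space to each subcode. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec5} and \ref{sec6}. Section \ref{sec7} says what is left open.

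\section{Main results}\label{sec2}

Let $q$ be a power of a prime $p$, let $Q=q^m$, and fix an integer $t$ with $2\le t<p$. Put $\tau=t(t+1)/2$. We consider the cyclic code
$$
\cC=\left\{\Big(\Tr^Q_q\big(b_1x+b_2x^2+\cdots+b_tx^t\big)\Big)_{x\in\FQ^*}: b_1,\ldots,b_t\in\FQ\right\}.
$$
The exponents $kq^i$ with $1\le k\le t$ and $0\le i<m$ are distinct integers in $[1,Q-1]$. Hence $\cC$ is a $[Q-1,tm]$ code with $t$ nonzeroes. Its dual is the narrow-sense primitive BCH code of designed distance $t+1$. Write $d_r=d_r(\cC)$.

\begin{theorem}\label{main1}
For every $t\ge2$ there are constants $q_0$ and $c_0$, depending only on $t$, with the following property. Let $m$ be prime, $p>t+1$ and $q\ge q_0$. Let
$$
r=t(m-1)-\tau(u-1)-j,\qquad 1\le u\le \frac{m}{2t+3},\qquad 0\le j<\tau .
$$
\begin{itemize}
\item[(i).] If $j=0$, then
$$d_r=q^m-q^u.$$
The common zeros of any $r$-dimensional subcode with this support size are the nonzero elements of a space $\lambda(\Fq+\Fq\theta+\cdots+\Fq\theta^{u-1})$ with $\lambda,\theta\in\FQ$.
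\item[(ii).] For every $j$, we have $q^u\le q^m-d_r\le c_0q^u$.
\end{itemize}
\end{theorem}

For example, when $t=2$ we get $d_{2m-3u+1}=q^m-q^u$ for $1\le u\le m/7$. As $m$ grows, part (ii) covers a proportion $(t+1)/(4t+6)>1/5$ of the hierarchy, and part (i) covers one in every $\tau$ of those indices. The range of $u$ in (i) is optimal up to an absolute constant factor: Section \ref{range} shows that these spaces stop being extremal once $u$ is about $2m/t$.

For composite $m$ the subfields of $\FQ$ must be taken into account. Set $\rho(0)=0$, and for $1\le u\le m$ define
$$
\rho(u)=\min_{h_1\mid h_2\mid\cdots\mid h_t\mid m}\ \sum_{k=1}^t h_k\left(k\left\lceil\frac{u}{h_k}\right\rceil-k+1\right).
$$
When $m$ is prime this becomes
\begin{equation}\label{rhoprime}
\rho(u)=\sum_{k=1}^t\min\{k(u-1)+1,\,m\}.
\end{equation}

\begin{theorem}\label{main2}
Let $p>t$, and let $q$ and $m$ be arbitrary. For $1\le r\le tm$, let $u$ be the largest integer in $[0,m]$ with $\rho(u)\le tm-r$. Then
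$$
q^u\le q^m-d_r\le 3(24t+12)^{\min\{m,\,tm-r\}}\,q^u .
$$
In particular $\log_q(q^m-d_r)=u+O\big((u+1)/\log q\big)$, with a constant depending only on $t$.
\end{theorem}

By Wei's duality theorem \cite{Wei}, the GHWs of the BCH code $\cC^\perp$ are the integers in $[1,Q-1]$ other than the $tm$ numbers $q^m-d_r$. So both theorems also locate the gaps in the weight hierarchy of the BCH code.

Theorem \ref{main1} also gives the sharp growth exponent for sums of points on the moment curve in a fixed characteristic. Write $\wh x=(x,x^2,\ldots,x^t)$.

\begin{corollary}\label{cor}
Let $p\ge\max\{q_0,t+2\}$ be prime and let $\epsilon>0$. There are an integer $s$ and a constant $c>0$, depending only on $t,p,\epsilon$, such that
$$
\big|\{\wh x_1+\cdots+\wh x_s: x_1,\ldots,x_s\in P\}\big|\ge c\,|P|^{\tau-\epsilon}
$$
for every prime $m$ and every nonempty $P\subset\F_{p^m}$ with $|P|\le p^{m/(2t+3)-1}$.
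\end{corollary}

\section{Preliminaries}\label{sec3}

\subsection{Products of Subspaces}

Let $E/K$ be a separable field extension of degree $m$. For $K$-subspaces $A,B\subset E$, let $AB$ be the span of the products $ab$, and let $A^k$ be the $k$-fold product. The \emph{stabilizer} $\{\lambda\in E:\lambda A\subset A\}$ of $A$ is a field between $K$ and $E$. We use the linear Kneser theorem of Hou, Leung and Xiang.

\begin{lemma}{\rm\cite{HLX}}\label{kneser}
If $A,B\ne0$ and $H$ is the stabilizer of $AB$, then $\dim AB\ge\dim A+\dim B-\dim H$. In particular, if $m$ is prime, then $\dim AB\ge\min\{m,\dim A+\dim B-1\}$.
\end{lemma}

The next lemma explains the function $\rho$. Its counterpart for a single product is due to Eliahou, Kervaire and Lecouvey \cite{EKL}.

\begin{lemma}\label{rho}
Let $1\le e\le m$. Every $e$-dimensional subspace $T\subset E$ satisfies $\sum_{k=1}^t\dim T^k\ge\rho(e)$. For $E/K=\FQ/\Fq$, equality holds for some $T$.
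\end{lemma}

\begin{proof}
Let $H_k$ be the stabilizer of $T^k$ and $h_k=\dim H_k$. Since $H_k\subset H_{k+1}$, we have $h_1\mid\cdots\mid h_t\mid m$. The space $A=H_kT$ has dimension at least $h_k\lceil e/h_k\rceil$, and $A^k=T^k$. For $i\le k$, the stabilizer of $A^i$ contains $H_k$ and lies in the stabilizer of $A^k$, so it equals $H_k$. Applying Lemma \ref{kneser} $k-1$ times gives $\dim T^k\ge k\dim A-(k-1)h_k$. This proves the inequality.

For equality, take any chain of divisors $1=g_0\mid g_1\mid\cdots\mid g_l=m$. We show by induction on $i$ that for $1\le e\le g_i$ there is an $e$-dimensional $T\subset\F_{q^{g_i}}$ with
$$
\dim T^k\le g\,(k\lceil e/g\rceil-k+1)\qquad\text{for all }k\ge1\text{ and }g\in\{g_0,\ldots,g_i\}.
$$
For $i=0$ take $T=\Fq$. For $i\ge1$ put $F=\F_{q^{g_{i-1}}}$, let $\theta$ generate $\F_{q^{g_i}}$ over $F$, and write $e=ag_{i-1}+e'$ with $1\le e'\le g_{i-1}$. Let $T'\subset F$ be the space already constructed for $e'$, and take
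$$
T=F+\theta F+\cdots+\theta^{a-1}F+\theta^aT'.
$$
Then $\dim T^k\le kag_{i-1}+\dim T'^k$, which gives the bound for $g_0,\ldots,g_{i-1}$. For $g=g_i$ the bound is trivial. It remains to choose a chain containing a minimizer in the definition of $\rho(e)$.
\end{proof}

\subsection{Counting Points}

Put $\beta=24t+12$. Cohomology is $\ell$-adic cohomology over $\overline{\F}_q$, with $\ell\ne p$, and we regard Frobenius eigenvalues as complex numbers. Besides the trace formula and Poincar\'e duality, we use three results.
\begin{itemize}
\item[(F1)] Each Frobenius eigenvalue on $H^i_c$ of a variety over $\Fq$ has absolute value $q^{w/2}$ for an integer $w\le i$ (Deligne \cite{Del}).
\item[(F2)] If $Y\subset\Aff^v$ is the zero locus of any number of polynomials of degree at most $t$, then $\sum_i\dim H^i_c(Y)\le3\beta^v$ (Wan and Zhang \cite[Section 1.1]{WZ}).
\item[(F3)] If $\Omega\subset\Aff^v$ is open and $H$ is a general hyperplane, then $H^l(\Omega)\to H^l(\Omega\cap H)$ is injective for $l\le v-1$ (Deligne's weak Lefschetz theorem \cite[Corollary A.5]{Katz}).
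\end{itemize}

In the following lemma, $e$ may be smaller than $\dim Y$.

\begin{lemma}\label{count}
Let $Y\subset\Aff^v$ be defined over $\Fq$ by polynomials of degree at most $t$, and let $0\le e\le v$ be an integer. Suppose that $|Y(\F_{q^k})|=O(q^{ek})$ as $k\to\infty$ with $k\equiv1\pmod m$. Then
\begin{itemize}
\item[1)] $|Y(\Fq)|\le3\beta^vq^e$;
\item[2)] if $q\ge4\beta^2$, then $|Y(\Fq)|\le2\beta^{2(v-e)}q^e$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace formula gives $|Y(\F_{q^k})|=\sum_i\epsilon_i\alpha_i^k$, where $\epsilon_i=\pm1$ and the $\alpha_i$ are the eigenvalues on $H_c^*(Y)$. Hence
$$
\sum_{l\ge0}|Y(\F_{q^{1+ml}})|\,z^l=\sum_\lambda\frac{c_\lambda}{1-\lambda z},\qquad c_\lambda=\sum_{\alpha_i^m=\lambda}\epsilon_i\alpha_i .
$$
The series converges for $|z|<q^{-em}$, so $c_\lambda=0$ whenever $|\lambda|>q^{em}$. Setting $z=0$, we obtain
\begin{equation}\label{small}
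|Y(\Fq)|\le\sum_{|\alpha_i|\le q^e}|\alpha_i| .
\end{equation}
Now 1) follows from (F2).

If $Y=\Aff^v$, then $e=v$ and 2) is clear. Otherwise put $\Omega=\Aff^v\setminus Y$. We claim that $\dim H^l(\Omega)\le4\beta^l$ for all $l\ge0$. By repeated use of (F3), this group embeds in $H^l(A\setminus Y)$ for an affine subspace $A$ of dimension $\min\{l,v\}$. By duality, excision and (F2), the latter group has dimension at most $1+3\beta^l$, which proves the claim.

We have $H_c^{2v}(Y)=0$. For $j\ge1$, excision embeds $H^{2v-j}_c(Y)$ in $H_c^{2v-j+1}(\Omega)$, which is dual to $H^{j-1}(\Omega)$. By (F1), the number of eigenvalues of absolute value $q^{v-j/2}$ is therefore at most $4(1+\beta+\cdots+\beta^{j-1})\le\beta^j$. Then (\ref{small}) gives
$$
|Y(\Fq)|\le\sum_{j\ge2(v-e)}\beta^jq^{v-j/2}\le2\beta^{2(v-e)}q^e .
$$
\end{proof}

\section{An expression of the GHWs}\label{sec4}

For an $\Fq$-subspace $U\subset\FQ^t$, put $X(U)=\{x\in\FQ:\wh x\in U\}$. An $r$-dimensional subcode of $\cC$ corresponds to an $r$-dimensional space of vectors $(b_1,\ldots,b_t)$. Let $U$ be its orthogonal complement under the form $\Tr^Q_q(\sum_k b_kz_k)$. The common zeros of the subcode are the nonzero elements of $X(U)$, and $0\in X(U)$. Therefore
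\begin{equation}\label{expr}
d_r=Q-N_r,\qquad N_r=\max\{|X(U)|:\dim U=tm-r\}.
\end{equation}

Affine subspaces contain no more points of the curve than linear ones do. Indeed, the invertible triangular map
$$
\Gamma_y(z)_k=\sum_{i=1}^k\binom ki(-y)^{k-i}z_i,\qquad1\le k\le t,
$$
satisfies $\Gamma_y(\wh x-\wh y)=\wh{x-y}$. So
\begin{equation}\label{affine}
\wh x\in\wh y+U\iff x-y\in X(\Gamma_yU).
\end{equation}

Now fix $U$. Let $V\subset\FQ$ be its projection to the first coordinate, and put $v=\dim V$. For a field $K\supset\Fq$, write $U_K=K\otimes_{\Fq}U$, and define $V_K$ likewise. The sets
$$Y(K)=\{x\in V_K:\wh x\in U_K\}$$
are the points of a closed subset $Y\subset\Aff^v$, defined over $\Fq$ by equations of degree at most $t$. We have $Y(\Fq)=X(U)$.

Let $k_0$ be the union of the fields $\F_{q^k}$ with $\gcd(k,m)=1$. Define $e=e(U)$ to be the dimension of the Zariski closure of $Y(k_0)$ over $\overline{\F}_q$. Then $Y$ and $e$ satisfy the hypothesis of Lemma \ref{count}.

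Choose an irreducible component $Z$ of that closure with $\dim Z=e$. Its $k_0$-points are dense, so it is defined over the perfect field $k_0$. Let $K=k_0(Z)$. Since $Z$ is geometrically irreducible and $k_0$ is linearly disjoint from $\FQ$, the algebra
$$E=K\otimes_{\Fq}\FQ$$
is a field, cyclic of degree $m$ over $K$. The generic point of $Z$ is an element $x\in V_K\subset E$ with $\wh x\in U_K$.

A separating transcendence basis of $K/k_0$ gives commuting derivations $D_1,\ldots,D_e$. Extend them to $E$ by letting them kill $\FQ$. They preserve $U_K$ and $V_K$. The coordinates of $x$ generate $K$, so the elements $D_ix$ are linearly independent over $K$. Their span
$$T=KD_1x+\cdots+KD_ex\subset V_K$$
is the tangent space of $Z$ at $x$. Let $\phi:T\times T\to E$ be the symmetric $K$-bilinear map with $\phi(D_ix,D_jx)=D_iD_jx$. Dimensions of subspaces of $E$ and $E^t$ will be taken over $K$.

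Define an invertible $E$-linear map $J$ of $E^t$ by $J(z)_k=\Gamma_x(z)_k/k!$. For any derivations $\partial_1,\ldots,\partial_n$ of $E$ with $n\ge1$, we have
\begin{equation}\label{faa}
J(\partial_1\cdots\partial_n\wh x)_k=\sum_{\pi}\prod_{B\in\pi}\partial_Bx .
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\ldots,n\}$ into $k$ blocks, and $\partial_B$ is the composite, in order, of the $\partial_i$ with $i\in B$. To see this, let $f=\sum_if_iX^i\in E[X]$. The Leibniz rule gives
$$\sum_if_i\,\partial_1\cdots\partial_n(x^i)=\sum_\pi f^{(|\pi|)}(x)\prod_{B\in\pi}\partial_Bx,$$
summed over all partitions, and we take $f=(X-x)^k/k!$.

For $1\le k\le t$, put
$$
A_k=\{z_k: z\in J(U_K),\ z_{k+1}=\cdots=z_t=0\}.
$$

\begin{lemma}\label{tangent}
We have $\sum_{k=1}^t\dim A_k=\dim U$, and the following hold.
\begin{itemize}
\item[1)] $T^k\subset A_k$ for $1\le k\le t$. Hence $\rho(e)\le\dim U$.
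\item[2)] If $h_i,h_i'\in T$ and $\sum_ih_ih_i'=0$, then $\sum_i\phi(h_i,h_i')\in A_1$.
\item[3)] For all $h_0,\ldots,h_t\in T$,
$$\sum_{0\le i<j\le t}\phi(h_i,h_j)\prod_{l\ne i,j}h_l\in A_t .$$
\end{itemize}
\end{lemma}

\begin{proof}
The $A_k$ are the graded pieces of a filtration of $J(U_K)$, which gives the dimension formula. All the vectors $J(D_{i_1}\cdots D_{i_n}\wh x)$ lie in $J(U_K)$, and (\ref{faa}) gives their coordinates.

For $n=k$, the $k$-th coordinate is $D_{i_1}x\cdots D_{i_k}x$ and the later coordinates vanish. Together with Lemma \ref{rho}, this proves 1). For $n=2$, bilinearity shows that $(\phi(h,h'),hh',0,\ldots,0)\in J(U_K)$, which proves 2). For $n=t+1$, a partition into $t$ blocks consists of one pair and $t-1$ singletons. The last coordinate then gives 3), by multilinearity.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec5}

By Lemma \ref{count}, the loss in counting $X(U)$ is exponential only in $v-e$. We shall show that $v-e$ is bounded by a constant times $\dim U-\rho(e)$. Throughout this section $m$ is prime.

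\subsection{A working lemma}

The bound $\dim S^2\ge2\dim S-1$ is already reached by two multiples of $S$.

\begin{lemma}\label{pencil}
Let $K$ be infinite, let $E/K$ be cyclic of prime degree $m$, and let $S\subset E$ be a subspace of dimension $f$ with $1\le f\le m/2$. There are nonzero $a,d\in S$ with $\dim(aS+dS)=2f-1$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_m$ be the $K$-embeddings of $E$ into $\overline K$. Put $W=(S\times S)\otimes_K\overline K$, and let $\pi_l:W\to\overline K^2$ be the linear extension of $(b,c)\mapsto(\sigma_lb,\sigma_lc)$. Each $z\in W$ defines linear forms
$$L_l^z(w)=\det(\pi_lz,\pi_lw),\qquad 1\le l\le m,$$
on $W$. Since $S\times S$ is Zariski dense in $W$, we can choose $z=(a,d)\in S\times S$, with $a,d\ne0$, at which every subfamily of these forms has its largest possible rank.

The forms $L_l^z$ are nonzero and vanish at $z$, so their rank is at most $2f-1<m$. Let $B$ index a minimal dependent subfamily, and pick distinct $i,j\in B$. Let $N$ be the common kernel of the $L_l^z$ with $l\in B\setminus\{i,j\}$. Then $z\in N$, and by minimality neither $L_i^z$ nor $L_j^z$ vanishes on $N$. So $N_i=N\cap\ker\pi_i$ and $N_j=N\cap\ker\pi_j$ both have codimension two in $N$.

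We claim that $N_i=N_j$. Let $z'$ lie in the dense open subset of $N$ on which all $\pi_lz'$ are nonzero. For $l\in B\setminus\{i,j\}$, the form $L_l^{z'}$ is a nonzero multiple of $L_l^z$. By the choice of $z$, the family indexed by $B$ is also dependent at $z'$. Hence $L_i^{z'}$ and $L_j^{z'}$ are proportional on $N$, and their kernels in $N$ agree:
$$N_i+\overline Kz'=N_j+\overline Kz'.$$
If $N_i\ne N_j$, this hyperplane of $N$ equals $N_i+N_j$. It is then independent of $z'$ and contains a dense subset of $N$, which is impossible. This proves the claim.

Now suppose that $b,c\in S$ and $ac=db$. Then $(b,c)=(\lambda a,\lambda d)$ for some $\lambda\in E$, and $(b,c)\in N$. The vector $(b,c)\otimes1-z\otimes\sigma_i(\lambda)$ lies in $N_i$, hence in $N_j$. Thus $\sigma_j(\lambda)=\sigma_i(\lambda)$, and $\lambda\in K$ because $m$ is prime. So the map $(b,c)\mapsto ac-db$ on $S\times S$ has a one-dimensional kernel.
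\end{proof}

\subsection{Near equality forces near linearity}

We keep the notation of Section \ref{sec4}.

\begin{proposition}\label{stab}
Suppose that $p>t+1$ and $1\le e\le m/(2t+3)$. Put $\Delta=\dim U-\tau(e-1)-t$. Then $\Delta\ge0$ and
$$v\le e+c_1\Delta,$$
where $c_1\ge1$ depends only on $t$.
\end{proposition}

\begin{proof}
Put $e_k=k(e-1)+1$. Then $e_k\le m$ for $k\le2t+3$, and $\sum_{k=1}^te_k=\tau(e-1)+t$. Lemmas \ref{kneser} and \ref{tangent} show that $\Delta\ge0$ and
\begin{equation}\label{dims}
e_k\le\dim T^k\le\dim A_k\le e_k+\Delta,\qquad1\le k\le t.
\end{equation}

All implied constants below depend only on $t$. For subspaces $A,B\subset E$, write $A\ls B$ if $\dim\big((A+B)/B\big)=O(\Delta)$. When $\Delta=0$ this means $A\subset B$. The relation is transitive, and it is preserved by sums and by multiplication by an element of $E$. If $A\ls B$ and $A\ls B'$, then $A\ls B\cap B'$. Each of these rules will be used $O(1)$ times.

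\emph{Step 1: models for the powers of $T$.}
By Lemma \ref{pencil}, choose nonzero $a,d\in T$ with $\dim(aT+dT)=e_2$. Define
$$
T_k=\sum_{i=0}^{k-1}a^id^{k-1-i}\,T\subset T^k .
$$
By (\ref{dims}) we have $T^2\ls T_2$. Multiplying by $a^id^{k-1-i}$ and summing gives
\begin{equation}\label{mult}
T\,T_k\ls T_{k+1},\qquad1\le k\le2t+2.
\end{equation}
We have $T_{k+1}=aT_k+d^kT$, and both summands contain $ad^k$. By induction, $\dim T_k\le e_k$. Conversely, (\ref{mult}) and Lemma \ref{kneser} give $\dim T_{k+1}\ge\dim T_k+e-1-O(\Delta)$. Hence
\begin{equation}\label{model}
e_k-O(\Delta)\le\dim T_k\le e_k,\qquad1\le k\le2t+3 .
\end{equation}
Comparing with (\ref{dims}), we get $A_1\ls T$ and $A_t\ls T_t$.

\emph{Step 2: a first bound on $\phi$.}
Let $\Phi$ be the span of the values of $\phi$. We show that
\begin{equation}\label{poles}
\Phi\ls g^{-(t+1)}T_{t+2}\qquad\text{for }g\in\{a,d\}.
\end{equation}
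Rescale by setting
$$
S=g^{-1}T,\quad S_k=g^{-k}T_k,\quad A=g^{-1}A_1,\quad B=g^{-t}A_t,\quad\psi(h,h')=g^{-1}\phi(gh,gh').
$$
Then $1\in S$, $S_k\subset S_{k+1}$ and $S\,S_k\ls S_{k+1}$ for $k\le2t+2$. Also $A\ls S$ and $B\ls S_t$. Parts 2) and 3) of Lemma \ref{tangent} hold with $S,\psi,A,B$ in place of $T,\phi,A_1,A_t$.

Let $y=\psi(1,1)$. Part 3), applied to $(1,\ldots,1,h)$ and divided by $t$, gives
\begin{equation}\label{eta}
\eta(h):=\psi(1,h)+\frac{t-1}{2}\,yh\in B\qquad(h\in S).
\end{equation}
Applied to $(1,\ldots,1,b,h)$, it gives
$$
\psi(b,h)+(t-1)\big(b\,\psi(1,h)+h\,\psi(1,b)\big)+\binom{t-1}2ybh\in B.
$$
Substituting (\ref{eta}), we find that
\begin{equation}\label{psi}
\psi(b,h)\equiv\binom t2ybh-(t-1)\big(b\,\eta(h)+h\,\eta(b)\big)\pmod B .
\end{equation}

The subspace $S'=\{b\in S:\eta(b)\in S_t\}$ has codimension $O(\Delta)$ in $S$. If $S'=0$, then $e=O(\Delta)$, so $v\le\dim U\le\tau e+\Delta=O(\Delta)$ and the proposition holds. Otherwise Lemma \ref{pencil}, applied to $S'$, gives $b_1,b_2\in S'$ such that
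$$I=b_1S+b_2S$$
has dimension at least $2\dim S'-1$. By (\ref{dims}), $I$ has codimension $O(\Delta)$ in $S^2$. Put
$$M=A+B+b_1B+b_2B+S\,S_t .$$
Then $M\ls S_{t+1}$, and (\ref{psi}) shows that for all $h_1,h_2\in S$,
\begin{equation}\label{psiM}
\psi(b_1,h_1)+\psi(b_2,h_2)\equiv\binom t2y\,(b_1h_1+b_2h_2)\pmod M .
\end{equation}

By part 2) of Lemma \ref{tangent}, there is a linear map $\Psi:S^2\to E/M$ with $\Psi(hh')=\psi(h,h')+M$. By (\ref{psiM}), it acts on $I$ as multiplication by $\binom t2y$. By (\ref{eta}), it acts on $S\subset S^2$ as multiplication by $-\frac{t-1}2y$. These two descriptions must agree on $S\cap I$, so
$$
\frac{t^2-1}{2}\,y\,(S\cap I)\subset M .
$$
The scalar is nonzero since $p>t+1$, and $S\cap I$ has codimension $O(\Delta)$ in $S$. Hence $yS\ls S_{t+1}$, and so $yI=b_1yS+b_2yS\ls S_{t+2}$. Finally, $\Psi(I)$ has codimension $O(\Delta)$ in $\Psi(S^2)=(g^{-1}\Phi+M)/M$. Thus $g^{-1}\Phi\ls M+yI\ls S_{t+2}$, which is (\ref{poles}).

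\emph{Step 3: comparing the two choices of $g$.}
Both spaces $L_a=a^{-(t+1)}T_{t+2}$ and $L_d=d^{-(t+1)}T_{t+2}$ contain $T$, and
$$(ad)^{t+1}(L_a+L_d)=d^{t+1}T_{t+2}+a^{t+1}T_{t+2}=T_{2t+3}.$$
By (\ref{model}),
$$\dim(L_a\cap L_d)\le2e_{t+2}-e_{2t+3}+O(\Delta)=e+O(\Delta).$$
So $L_a\cap L_d\ls T$, and (\ref{poles}) yields $\Phi\ls T$.

\emph{Step 4: the span of all derivatives.}
Choose $w_1,\ldots,w_n$ spanning $\Phi$ modulo $T$, with $n=O(\Delta)$. Let $D$ and $D'$ be the $K$-linear combinations of the $D_i$ with $Dx=a$ and $D'x=d$. Both map $T$ into $T+\Phi$.

Let $R_k$ be the span of $T$ and the elements $\omega w_i$, where $\omega$ runs over the words in $D,D'$ of length less than $k$. Then $R_0=T$, and by the Leibniz rule $D$ and $D'$ map $R_k$ into $R_{k+1}$. Moreover $\dim R_{t-1}\le e+2^{t}n=e+O(\Delta)$.

Let $U'\subset U_K$ be the span of the vectors
$$D^iD'^{\,k-1-i}D_l\,\wh x,\qquad 1\le k\le t,\quad 0\le i<k,\quad 1\le l\le e.$$
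Their first coordinates lie in $R_{t-1}$. By (\ref{faa}), the image of such a vector under $J$ has $k$-th coordinate $a^id^{k-1-i}D_lx$, and its later coordinates vanish. Therefore
$$\dim U'\ge\sum_{k=1}^t\dim T_k\ge\dim U-O(\Delta).$$
Projecting $U_K$ to the first coordinate gives $v\le\dim R_{t-1}+O(\Delta)\le e+O(\Delta)$.
\end{proof}

\subsection{Proof of (i) and (ii) of Theorem \ref{main1}}

We have $tm-r=\tau(u-1)+t+j$. Let $\theta$ generate $\FQ$ over $\Fq$, and put
$$G=\Fq+\Fq\theta+\cdots+\Fq\theta^{u-1}.$$
The space $G\times G^2\times\cdots\times G^t$ has dimension $\tau(u-1)+t$. Any $U$ containing it satisfies $X(U)\supset G$. Hence $N_r\ge q^u$.

For the upper bound, let $U$ be any subspace of dimension $tm-r$. Since $tu+1\le m$, formula (\ref{rhoprime}) gives $\rho(u+1)=\tau u+t>\dim U$. So $e\le u$ by Lemma \ref{tangent}. Put
$$c_2=2c_1\tau,\qquad q_0=4\beta^{2c_2},\qquad c_0=2\beta^{c_2}.$$

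Suppose first that $e<u$. If $e\ge1$, then $\Delta=\tau(u-e)+j\le2\tau(u-e)$, and Proposition \ref{stab} gives $v-e\le c_2(u-e)$. If $e=0$, the same inequality follows from $v\le\dim U\le2\tau u$. Part 2) of Lemma \ref{count} now gives
$$
|X(U)|\le2\left(\frac{\beta^{2c_2}}{q}\right)^{u-e}q^u<q^u .
$$

Suppose next that $e=u$. Then $\Delta=j$ and $v-e\le c_1j$, so $|X(U)|\le c_0q^u$. By (\ref{expr}), this proves (ii). If moreover $j=0$, then $v=u$ and $|X(U)|\le|V|=q^u$. Hence $d_r=q^m-q^u$.

Finally let $j=0$ and $|X(U)|=q^u$. The argument above shows that $e=v=u$, $X(U)=V$ and $T=V_K$. By (\ref{dims}), $\dim V^2=2u-1$. If $u=1$ there is nothing more to prove. For $u\ge2$ we use the linear Vosper theorem of Bachoc, Serra and Z\'emor \cite{BSZ}: in an extension of finite fields of prime degree $m$, a subspace $V$ with $\dim V\ge2$ and $\dim V^2=2\dim V-1\le m-2$ has a basis in geometric progression. This completes the proof of (i). \hfill$\square$

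\subsection{The range of $u$}\label{range}

Suppose that $u<m$ and $(\lfloor t/2\rfloor+1)(u-1)+1\ge m$. Let $r=tm-\rho(u)$ be the dimension of the subcode vanishing on $G$. We show that $N_r>q^u$.

As $\lambda$ runs over $\FQ/G$, the sets $X_\lambda=\{x\in\FQ:x^2\in\lambda+G\}$ have average size $q^u$. Their sizes are not all equal. Otherwise $\sum_x\chi(x^2)$ would vanish for a nontrivial additive character $\chi$ that is trivial on $G$, but a quadratic Gauss sum is nonzero. So $|X_\lambda|>q^u$ for some $\lambda$.

For $x\in X_\lambda$ we have $(x^2-\lambda)^k\in G^k$. Hence the points $\wh x$ lie in an affine subspace of dimension
$$\sum_{k\le t/2}\dim G^k+\lceil t/2\rceil\,m=\rho(u).$$
By (\ref{affine}), $N_r>q^u$.

\subsection{Proof of Corollary \ref{cor}}

We use the theorem of Gowers, Green, Manners and Tao \cite{GGMT}. It states that a nonempty subset $B$ of a finite $\F_p$-space with $|B+B|\le L|B|$ is covered by at most $(2L)^{C}$ cosets of a subspace $U$ with $|U|\le|B|$, where $C$ depends only on $p$.

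Let $\delta>0$, $k=\lceil\tau/\delta\rceil$ and $s=2^k$. Let $B_i$ be the $2^i$-fold sumset of $\wh P=\{\wh x:x\in P\}$. We may assume that $|B_k|<|P|^\tau$. Then $|B_i+B_i|\le|P|^\delta|B_i|$ for some $i<k$. Since $B_i$ contains a translate of $\wh P$, there is a subspace $U$ with $|U|\le|B_k|$ and a coset of $U$ containing at least $2^{-C}|P|^{1-C\delta}$ points of $\wh P$.

Let $u$ be the least positive integer with $\dim U<\tau u+t$. Then $u\le1+\dim U/\tau\le m/(2t+3)$. By (\ref{affine}) and Theorem \ref{main1}, the coset contains at most $c_0p^u\le c_0p\,|B_k|^{1/\tau}$ points of the curve. Taking $\delta=\epsilon/(C\tau)$ proves the corollary. \hfill$\square$

\section{Proof of Theorem \ref{main2}}\label{sec6}

If $u=0$, the lower bound holds because $0\in X(U)$. Otherwise Lemma \ref{rho} gives a $u$-dimensional $G\subset\FQ$ with $\sum_k\dim G^k=\rho(u)\le tm-r$. Enlarge $G\times G^2\times\cdots\times G^t$ to a space $U$ of dimension $tm-r$. Then $X(U)\supset G$, so $N_r\ge q^u$.

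Conversely, let $\dim U=tm-r$. Lemma \ref{tangent} gives $\rho(e)\le tm-r$, so $e\le u$. Since $v\le\min\{m,tm-r\}$, the upper bound follows from part 1) of Lemma \ref{count} and (\ref{expr}).

For the last assertion, $u<m$ because $\rho(m)=tm$. Hence $tm-r<\rho(u+1)\le\tau(u+1)$, and we take logarithms. \hfill$\square$

\section{Conclusion}\label{sec7}

For a fixed large alphabet and prime extension degree, we have determined exactly a positive proportion of the GHWs of the duals of primitive BCH codes, together with the optimal subcodes. For every extension degree we have estimated the whole hierarchy.

This is not yet a complete determination. The constants in part (ii) of Theorem \ref{main1} are not identified, and for $u>m/(2t+3)$ our estimate keeps the loss of Theorem \ref{main2}. Small alphabets, and the binary BCH codes in particular, remain open. There the Betti numbers outweigh the saving in Lemma \ref{count}, and the division by $k!$ in Section \ref{sec4} is unavailable when $p\le t$.

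\end{document}
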